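# Asymptotics for Push, Pull and Push&Pull on Random Regular Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the runtime distribution of the three basic rumour spreading protocols, *push*, *pull* and *push&pull*, on the random $d$-regular graph. Here $d\ge3$ is fixed and each call succeeds with a fixed probability $p\in(0,1]$. To our knowledge, the best previous result in this setting was a first-order estimate for push.

For almost every $d$-regular graph we approximate the distribution function of the runtime with a polynomially small error. The runtime is a rounded Gumbel variable, shifted by the logarithm of a martingale limit and by a periodic function. It has no limiting distribution, but after centring it converges along subsequences, together with all its moments. This gives the expected runtime up to an additive $o(1)$.

The last survivors are either single vertices or pairs of neighbours that shield each other. At the values of $p$ where the two kinds are equally persistent, the runtime acquires a term of order $\ln\ln n$.

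## 1 Introduction

Randomized rumour spreading is a standard way of broadcasting in a network. At time $0$ one vertex of a graph is informed. In each round, every vertex calls a uniformly random neighbour, and the call succeeds with probability $p$. All choices are independent.

In *push*, a successful call informs the callee if the caller was informed at the start of the round. In *pull* the roles are exchanged, and in *push&pull* both rules apply. The *runtime* is the first time at which all vertices are informed.

Throughout, $G$ is a uniformly random simple $d$-regular graph on $\{1,\dots,n\}$, and $X_n$ is the runtime when vertex $1$ starts. We write $P_G$ and $\mathbb E_G$ for probability and expectation over the calls, with $G$ held fixed.

**Related Work.** On the complete graph, Frieze and Grimmett [12] found that push needs about $\log_2n+\ln n$ rounds, and Pittel [14] showed that the deviation from this value is bounded in probability. Doerr and Kostrygin [8] computed the expected runtimes of many protocols up to additive constants.

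Daknama, Panagiotou and Reisser [5] obtained the asymptotic distribution for push and discovered that it oscillates on two scales. Panagiotou and Reisser [13] treated pull, where a martingale limit records the first rounds. Becker and Panagiotou [3] recently proved limit laws for consensus protocols. All of these results concern the complete graph.

Much less is known for bounded degrees. The path argument of Feige, Peleg, Raghavan and Upfal [10] gives $X_n=O(\ln n)$. For push with $p=1$, Fountoulakis and Panagiotou [11] proved that with high probability (whp)
$$X_n=(1+o(1))\left(\frac1{\ln(2(1-1/d))}-\frac1{d\ln(1-1/d)}\right)\ln n. \tag{1.1}$$
Leading constants are also known for expanders of growing degree [6] and for continuous-time spreading on sparse random graphs [1, 7]. For fixed $d$ we know of no proof that the fluctuations of push are bounded, and of no determination of the leading constant for pull or push&pull. We settle these questions and identify the full asymptotic distribution.

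Our plan is that of [5]. We split the process into a growth phase, a deterministic recursion and a coupon collector phase, and we join the phases by an iterated limit. The martingale shift follows [13]. Exposing the graph along with the rumour was used in [11], and the role of rare slow neighbourhoods is familiar from work on diameters [7, 15]. The new ingredients are a multidimensional recursion that covers all three protocols, and a final phase in which the coupons are components of the uninformed subgraph.

**Results.** Let $r_k$ be the probability that an uninformed vertex with exactly $k$ uninformed neighbours stays uninformed for one more round. Thus
$$r_k=\Big(1-\frac pd\Big)^{d-k}\ \text{ for push},\qquad r_k=1-\frac{p(d-k)}d\ \text{ for pull},$$
and for push&pull $r_k$ is the product of the two. In every case $0\le r_0<r_1<\dots<r_d=1$. Set
$$\lambda=1+(d-2)(1-r_{d-1}),\qquad q=\max\{r_0,r_1^2\},\qquad \beta=\ln(1/q).$$
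Let $\kappa=1$ if $r_0=r_1^2$ and $\kappa=0$ otherwise, and put
$$\ell_n=\frac{\ln n+\kappa\ln\ln n}{\beta},\qquad m_n=\lfloor\log_\lambda n\rfloor+\lfloor\ell_n\rfloor .$$

The first rounds enter through the following random variable. Run the protocol on the infinite $d$-regular tree, and let $Z_t$ be the number of uninformed vertices with an informed neighbour at time $t$. We will see that $W=\lim_t Z_t/\lambda^t$ exists and is almost surely positive.

The middle of the process is described by a map $F$. For $y=(y_0,\dots,y_d)$ let
$$H(y)=\sum_k ky_k,\qquad H_2(y)=\sum_k k(k-1)y_k,\qquad \theta=\theta(y)=\frac1{H(y)}\sum_k kr_ky_k,$$
$$F_k(y)=\sum_{m=k}^d r_my_m\binom mk\theta^k(1-\theta)^{m-k},\qquad 0\le k\le d. \tag{1.2}$$
With $y^\circ=(0,\dots,0,1)$ and $\xi=\big(0,\dots,0,1,-\frac{d-1}{d-2}\big)$, and with $F^{(j)}$ denoting the $j$th iterate, define
$$\Phi(x)=\lim_{j\to\infty}F^{(j)}\big(y^\circ+\lambda^{-j}x\xi\big),\qquad \Psi(x)=\Phi_0(x)+\tfrac12H(\Phi(x)), \tag{1.3}$$
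$$c(v)=\lim_{j\to\infty}\Big(\ln\Psi(\lambda^{j-v})+\beta(j-v)-\kappa\ln(\beta j)\Big). \tag{1.4}$$
We will prove that these limits exist and that $c$ is continuous with period $1$. Finally, let $\Gamma$ be independent of $W$, with $P[\Gamma\le z]=\exp(-e^{-z})$.

**Theorem 1.1.** *Fix $d\ge3$, $p\in(0,1]$ and one of the three protocols.*

*(a) There is $\delta>0$ such that, with probability $1-O(n^{-\delta})$, the graph $G$ satisfies*
$$\sup_{t\in\mathbb Z}\Big|P_G[X_n\le t]-\mathbb E\exp\big(-n\Psi(W\lambda^t/n)\big)\Big|\le n^{-\delta}.$$

*(b) Let $L=\log_\lambda(n/W)$ and $X_n^*=\big\lceil L+\ell_n+(c(L)+\Gamma)/\beta\big\rceil$. Then, in probability,*
$$\sup_{t\in\mathbb Z}\big|P_G[X_n\le t]-P[X_n^*\le t]\big|\to0 .$$

In particular, $X_n-\log_\lambda n-\ell_n$ is bounded in probability. For $p=1$ we have $\kappa=0$ and the following values, of which the first row recovers (1.1).

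| protocol | $\lambda$ | $q$ | $1/\ln\lambda+1/\beta$ for $d=3$ |
|---|---|---|---|
| push | $2(d-1)/d$ | $(1-1/d)^d$ | $4.298\ldots$ |
| pull | $2(d-1)/d$ | $d^{-2}$ | $3.931\ldots$ |
| push&pull | $(3d-2)(d-1)/d^2$ | $d^{-2}(1-1/d)^{2d-2}$ | $2.525\ldots$ |

The two candidates for $q$ are the probabilities that an isolated uninformed vertex, or an isolated uninformed edge, survives a round intact. For push the vertex always wins. For pull the edge wins exactly when $p>d(d-2)/(d-1)^2$, and the term $\ln\ln n$ appears at equality.

To describe the oscillations, write $\{z\}=z-\lfloor z\rfloor$ and set
$$V_{x,y}=\Big\lceil x+y-\log_\lambda W+\frac{c(x-\log_\lambda W)+\Gamma}{\beta}\Big\rceil .$$

**Theorem 1.2.** *Let $n\to\infty$ along a sequence with $\{\log_\lambda n\}\to x$ and $\{\ell_n\}\to y$. Then for every $t\in\mathbb Z$, in probability,*
$$P_G[X_n-m_n\le t]\to P[V_{x,y}\le t].$$
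*There are no real numbers $a_n$ such that $X_n-a_n$ converges in distribution along all $n$ with $dn$ even.*

The Appendix shows that every pair $(x,y)\in(0,1)^2$ occurs when $p=1$. The convergence extends to moments.

**Theorem 1.3.** *Along the sequences of Theorem 1.2, $\mathbb E_G[(X_n-m_n)^k]\to\mathbb E[V_{x,y}^k]$ in probability for every $k\in\mathbb N$. Consequently, with $h(x,y)=\mathbb E[V_{x,y}]-x-y$, we have along all $n$, in probability,*
$$\mathbb E_G[X_n]-\log_\lambda n-\ell_n-h(\{\log_\lambda n\},\{\ell_n\})\to0 .$$

For push the recursion reduces to one dimension. With $g(z)=(1-p/d)z+(p/d)z^{d-1}$,
$$c(v)=\lim_{b\to\infty}\lim_{a\to\infty}\Big(\beta(b-v)+d\ln g^{(a+b)}\Big(1-\frac{\lambda^{-a-v}}{d(d-2)}\Big)\Big). \tag{1.5}$$
This is the sparse counterpart of the periodic function in [5].

**Outline.** Section 2 describes the three phases and states the lemmas that govern them. Section 3 derives the theorems from these lemmas and then proves the lemmas.

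**Further Notation.** Positive constants $C$ and $\delta$, and those in $O(\cdot)$ and $\Theta(\cdot)$, depend only on $d$, $p$ and the protocol. They may change from line to line. The informed and uninformed sets at time $t$ are $I_t$ and $U_t$. We write $u_+=\max\{u,0\}$, $0^0=1$ and $\mathcal Y=\{y\in[0,\infty)^{d+1}:H(y)>0\}$. A convenient norm on $\mathbb R^{d+1}$ is fixed in Section 3.4.

## 2 Proof Overview

During the first rounds the rumour sees a tree. Each boundary vertex is informed with probability $1-r_{d-1}$ and is then replaced by $d-1$ new ones, which explains $\lambda$.

**Lemma 2.1.** *The sequence $W_t=Z_t/\lambda^t$ is a martingale. Its limit $W$ satisfies $\mathbb E[(W-W_t)^2]=O(\lambda^{-t})$ and $P[|\ln W|>s]\le Ce^{-\delta s}$ for all $s\ge0$.*

To continue we use the configuration model [16]. Each vertex has $d$ half-edges, all half-edges are matched uniformly at random, and a call selects one half-edge of the caller. The resulting multigraph is simple with probability bounded away from $0$, and conditionally on this it is uniform.

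Let $\mathcal F_t$ record the calls of the first $t$ rounds and all matched pairs that meet $I_t$. The remaining half-edges are called *free*. They belong to $U_t$ and, given $\mathcal F_t$, they are matched uniformly. An uninformed vertex has *type* $k$ if it has $k$ free half-edges, that is, degree $k$ in $G[U_t]$. Let $N_k(t)$ count the vertices of type $k$, and put
$$Y_t=(N_0(t),\dots,N_d(t))/n .$$
In one round a vertex of type $m$ survives with probability $r_m$. Each of its free half-edges then stays free with probability about $\theta(Y_t)$. This is the meaning of (1.2).

Late in the process, almost all components of $G[U_t]$ are single vertices or edges. If the ends of such an edge have no common neighbour, then at least one of them survives $s$ more rounds with probability
$$\pi(s)=r_1^{2s}+2r_1(1-r_1)\sum_{i=0}^{s-1}r_1^{2i}r_0^{s-1-i}.$$
Summing the geometric series shows that
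$$\pi(s)\big/\big((1+s)^\kappa q^s\big)\ \text{ is positive and converges to a positive constant.} \tag{2.1}$$
The next lemma says that the recursion displays the same late behaviour.

**Lemma 2.2.** *(a) The limit in (1.3) defines a continuous map $\Phi:[0,\infty)\to\mathcal Y$. It satisfies $\Phi(\lambda x)=F(\Phi(x))$, and $\Phi(x)=y^\circ+x\xi+O(x^2)$ as $x\to0$.*

*(b) Uniformly in $x\ge1$ and $s\in\mathbb N_0$,*
$$H_2(\Phi(x))=O(x^{-\delta})\,H(\Phi(x)),\qquad \Psi(\lambda^sx)=(1+O(x^{-\delta}))\Big(\Phi_0(x)r_0^s+\tfrac12H(\Phi(x))\pi(s)\Big).$$

*(c) The function $c$ is well defined, continuous and of period $1$. As $u\to\infty$,*
$$\Psi(\lambda^u)=(1+o(1))(\beta u)^\kappa q^ue^{c(-u)}.$$
*Uniformly in $u\in\mathbb R$, we have $\Psi(\lambda^u)=\Theta\big((1+u_+)^\kappa q^{u_+}\big)$.*

The process follows $\Phi$ until only a polynomially small fraction of the vertices is uninformed.

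**Lemma 2.3.** *The process on the configuration model can be coupled with a variable $W$ and a time $t_2=t_2(W)$ as follows. Given $G$, the variable $W$ has the law from Lemma 2.1. The calls after round $t_2$ are independent of $G$, $W$ and the earlier calls.*

*Put $x=W\lambda^{t_2}/n$ and $y=\Phi(x)$. There is a constant $B$ such that, with probability $1-O(n^{-\delta})$, either $G$ is not simple or all of the following hold:*

1. *$x\ge n^\delta$ and $H(y)\ge n^{-1/4}$;*
2. *$\|Y_{t_2}-y\|\le n^{-\delta}H(y)$;*
3. *every component of $G[U_{t_2}]$ is a tree with at most $B$ vertices, and $G$ has at most $n^{1/4}$ triangles.*

From then on we face a coupon collector problem with almost independent coupons.

**Lemma 2.4.** *Suppose that $G$ is simple and that conditions 1–3 hold. Conditionally on $G$, $W$ and the first $t_2$ rounds, and uniformly in $t\in\mathbb Z$, the event $X_n\le t$ has probability*
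$$\exp\big(-n\Psi(W\lambda^t/n)\big)+O(n^{-\delta}).$$

For the moments we also need a tail bound, which we deduce from Theorem 1.1(a).

**Lemma 2.5.** *Whp, $G$ satisfies $P_G[|X_n-m_n|>s]\le Ce^{-\delta s}$ for all $s\ge0$.*

## 3 Proof of the Main Result

We repeatedly use one correlation inequality. For each round and each ordered pair $(u,v)$ of neighbours, consider the indicator that $u$ successfully calls $v$ in that round. For a fixed caller and round, at most one indicator equals $1$. Different callers and rounds are independent. The family is therefore negatively associated [9], which means:

**(NA)** Two non-increasing functions of disjoint sets of these indicators have non-positive covariance.

### 3.1 Proof of Theorem 1.1

Let $\mathcal E$ be the event that conditions 1–3 of Lemma 2.3 hold. Since $G$ is simple with probability bounded away from $0$, the event $\mathcal E$ fails with probability $O(n^{-\delta})$ also in the uniform model. By Markov's inequality, $P_G[\mathcal E^c]\le n^{-\delta/2}$ for all but an $O(n^{-\delta/2})$ fraction of the graphs. For these graphs, averaging Lemma 2.4 gives (a).

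For (b), condition on $W$ and put $u=t-L$, so that $W\lambda^t/n=\lambda^u$. Since $c$ has period $1$,
$$P[X_n^*\le t\mid W]=\exp\big(-n(\ln n)^\kappa q^ue^{c(-u)}\big). \tag{3.1}$$
If $|u-\ell_n|\le\sqrt{\ln n}$, then by Lemma 2.2(c) the exponent is $-(1+o(1))n\Psi(\lambda^u)$. Hence (3.1) differs from $\exp(-n\Psi(\lambda^u))$ by $o(1)$.

By the same lemma, both expressions are $o(1)$ if $u<\ell_n-\sqrt{\ln n}$, and both are $1-o(1)$ if $u>\ell_n+\sqrt{\ln n}$. These estimates are uniform in $u$. Taking expectations and applying (a) completes the proof. ∎

### 3.2 Proof of Theorems 1.2 and 1.3

*Proof of Theorem 1.2.* We have $X_n^*-m_n=V_{\{\log_\lambda n\},\{\ell_n\}}$. Since $c$ is continuous and $\Gamma$ has a density, this converges almost surely to $V_{x,y}$. The first claim now follows from Theorem 1.1(b).

Suppose that $X_n-a_n$ converges in distribution. Then so does $X_n^*-a_n$. As $X_n^*$ is an integer, $a_n$ converges modulo $1$. Otherwise the limit law would be carried by each of two disjoint translates of $\mathbb Z$.

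Let $n'$ be the next admissible integer after $n$. The uniform continuity of $c$ and the density of $\Gamma$ give $P[X_n^*\ne X_{n'}^*]\to0$, so $a_{n'}-a_n\to0$. Together with convergence modulo $1$, this forces $a_n$ to be bounded. But $X_n^*\to\infty$, a contradiction. ∎

*Proof of Theorem 1.3.* By Lemma 2.5, whp the values of $|X_n-m_n|$ above $s$ contribute at most $C_ke^{-\delta s}$ to the $k$th moment. So the first claim follows from Theorem 1.2.

The function $h$ is continuous on $[0,1]^2$ by Lemma 2.1 and dominated convergence. Every sequence of integers has a subsequence along which both fractional parts converge. This yields the second claim. ∎

### 3.3 Proof of Lemma 2.1

Let $A_t$ be the number of vertices of the tree informed in round $t+1$. Then $Z_0=d$ and $Z_{t+1}=Z_t+(d-2)A_t$. Given the past, $A_t$ has mean $(1-r_{d-1})Z_t$, and by (NA) its variance is at most $Z_t$. Hence $W_t$ is a martingale with $\mathbb E[(W_{t+1}-W_t)^2]=O(\lambda^{-t})$. This proves convergence, the $L^2$ estimate and the upper tail bound.

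For the lower tail, note that $1/(1+(d-2)z)\le1-z/2$ on $[0,1]$. Taking $z=A_t/Z_t$ and iterating gives $\mathbb E[1/Z_t]\le\rho^t$, where $\rho=(1+r_{d-1})/2<1$.

Choose $b\in(0,1]$ with $\lambda^b\rho<1$. The ratio $W_{t+1}/W_t$ is at least $1/\lambda$, and given the past it has mean $1$ and variance $O(1/Z_t)$. By Taylor's theorem and $W_t\ge\lambda^{-t}$,
$$\mathbb E[W_{t+1}^{-b}]\le\mathbb E\big[W_t^{-b}(1+C/Z_t)\big]\le\mathbb E[W_t^{-b}]+C(\lambda^b\rho)^t .$$
Fatou's lemma gives $\mathbb E[W^{-b}]<\infty$, and Markov's inequality finishes the proof. ∎

### 3.4 Proof of Lemma 2.2

We first collect some properties of $F$. On $\mathcal Y$ we have $r_1\le\theta\le1$ and
$$H(F(y))=\theta^2H(y),\qquad H_2(F(y))=\theta^2\sum_kk(k-1)r_ky_k,\qquad F_d(y)=\theta^dy_d. \tag{3.2}$$
In particular $F$ maps $\mathcal Y$ into itself. The partial derivatives of $\theta$ are $O(1/H(y))$, while the derivative of (1.2) with respect to $\theta$ is $O(H(y))$. Hence $F$ is Lipschitz on the convex set $\mathcal Y$.

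The point $y^\circ$ is fixed, and $F$ is smooth near it. Writing $S(z)=\sum_{k<d}k(1-r_k)z_k$, the derivative $A$ of $F$ at $y^\circ$ is given by
$$(Az)_k=r_kz_k\quad(k\le d-2),\qquad (Az)_{d-1}=r_{d-1}z_{d-1}+S(z),\qquad (Az)_d=z_d-S(z).$$
This matrix is triangular, with distinct eigenvalues $r_0<\dots<r_{d-2}<1<\lambda$, and $A\xi=\lambda\xi$.

Let $\|\cdot\|$ be the $\ell^1$ norm in an eigenbasis containing $\xi$, so that $\|A\|=\lambda$ and $\|\xi\|=1$. If $x_*>0$ is small enough, then for $x\le x_*$ and all $y,y'$ within distance $3x$ of $y^\circ$ we have $H(y)\ge1$ and
$$\|F(y)-F(y')\|\le\lambda(1+Cx)\|y-y'\|. \tag{3.3}$$

*Proof of (a).* Put $\Phi^{[j]}(x)=F^{(j)}(y^\circ+\lambda^{-j}x\xi)$. We claim that for a large constant $C_1$, after decreasing $x_*$ below $1/C_1$,
$$\|\Phi^{[j]}(x)-y^\circ-x\xi\|\le C_1x^2\qquad\text{for all }j\text{ and }0\le x\le x_* .$$
This is trivial for $j=0$. If it holds for $j$, then Taylor's theorem bounds the error of $\Phi^{[j+1]}(x)=F(\Phi^{[j]}(x/\lambda))$ by $\lambda C_1(x/\lambda)^2+C(2x/\lambda)^2$. This is at most $C_1x^2$ when $C_1$ is large.

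Now $\Phi^{[j+1]}(x)$ and $\Phi^{[j]}(x)$ are the $j$th iterates of two points at distance $O(\lambda^{-2j})$. By (3.3),
$$\|\Phi^{[j+1]}(x)-\Phi^{[j]}(x)\|\le C\lambda^{-2j}\lambda^j\prod_{i\ge1}(1+C\lambda^{-i})=O(\lambda^{-j}). \tag{3.4}$$
Thus $\Phi^{[j]}$ converges uniformly on $[0,x_*]$. The identity $\Phi^{[j+1]}(\lambda x)=F(\Phi^{[j]}(x))$ and the continuity of $F$ extend the convergence to all $x\ge0$ and give the functional equation.

*Proof of (b).* Consider the orbit $y(j)=\Phi(\lambda^jx')$ for $x'\in[x_*/\lambda,x_*]$. Along it, set
$$\nu_j=\frac{d\,y_d(j)}{H(y(j))},\qquad \omega_j=\frac{H_2(y(j))}{H(y(j))},\qquad \theta_j=\theta(y(j)).$$
If $x_*$ is small enough, then $y_{d-1}(0)\ge x'/2$ by (a), so $\nu_0\le1-\delta$. From (3.2) and the definition of $\theta$,
$$\nu_{j+1}=\theta_j^{d-2}\nu_j,\qquad \theta_j\le1-(1-\nu_j)(1-r_{d-1}),\qquad \omega_{j+1}\le r_{d-1}\omega_j+(d-1)\nu_j .$$
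So $\nu_j$ is non-increasing and $\theta_j\le1-\delta$. It follows that $\nu_j$, and then $\omega_j$, is $O(e^{-\delta j})$. This is the first claim.

Since $k\le k(k-1)$ for $k\ge2$, we have $0\le\theta_j-r_1\le\omega_j$ and $y_1(j)=(1+O(\omega_j))H(y(j))$. Therefore, uniformly in $i\ge0$,
$$H(y(j+i))=(1+O(e^{-\delta j}))\,r_1^{2i}H(y(j)).$$
Also, by (1.2),
$$y_0(j+1)=r_0y_0(j)+(1+O(\omega_j))\,r_1(1-r_1)H(y(j)).$$
Iterate the last relation $s$ times and add $\frac12H(y(j+s))$. All main terms are non-negative, so the relative errors combine to give the second claim.

*Proof of (c).* Let $f_j(v)$ be the expression inside the limit (1.4). It is continuous in $v$. Fix a large $i$ and apply (b) with $x=\lambda^{i-v}$, where $v\in[0,1]$.

By (2.1), the bracket in (b) divided by $s^\kappa q^s$ converges as $s\to\infty$. The convergence is uniform in $v$, and the limit is positive and continuous. Hence
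$$\limsup_{j,j'\to\infty}\ \sup_{v\in[0,1]}|f_j(v)-f_{j'}(v)|=O(\lambda^{-\delta i}).$$
As $i$ is arbitrary, $f_j$ converges uniformly on $[0,1]$. Since $f_{j+1}(v+1)-f_j(v)\to0$, the limit exists everywhere and has period $1$.

The asymptotic formula restates this convergence. The $\Theta$-bound follows from it, because $\Psi$ is continuous and positive on $[0,\infty)$. ∎

### 3.5 Proof of Lemma 2.3

We begin with a single round. Let $D_t=\sum_{k<d}N_k(t)$ be the number of uninformed vertices with an informed neighbour.

**Lemma 3.1.** *Suppose that $Y_t\in\mathcal Y$ and that $\mathcal F_t$ has revealed no loop or multiple edge. Then, with conditional probability $1-O(e^{-\delta\ln^2n})$,*
$$\|Y_{t+1}-F(Y_t)\|\le C\big(\sqrt{D_t}\,\ln n+1\big)/n .$$

*Proof.* First expose the calls of round $t+1$. Let $R_m$ count the vertices of type $m$ that stay uninformed. It has mean $r_mN_m(t)$. It depends on at most $(d+1)D_t$ independent calls, and each call changes it by at most $2$. By McDiarmid's inequality we may assume that $|R_m-r_mN_m(t)|\le\sqrt{D_t}\ln n$ for all $m$.

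There are $M=nH(Y_t)$ free half-edges. The fraction of them that belongs to survivors is
$$\theta'=\frac1M\sum_mmR_m=\theta(Y_t)+O\big(\sqrt{D_t}\ln n/M\big).$$
Revealing partners one at a time shows that a survivor of type $m\ge1$ acquires type $k$ with probability
$$\binom mk\theta'^k(1-\theta')^{m-k}+O(1/M).$$
There are at most $M$ such survivors, and survivors of type $0$ keep their type. So, given the calls, $N_k(t+1)$ has mean $nF_k(Y_t)+O(\sqrt{D_t}\ln n+1)$.

Finally, expose one by one the partners of the at most $dD_t$ free half-edges of the newly informed vertices. These determine $N_k(t+1)$. Switching two matched pairs changes $N_k(t+1)$ by at most $4$, so the associated Doob martingale has bounded increments. Azuma's inequality completes the proof. ∎

By a union bound, we may assume that the estimate of Lemma 3.1 holds at every time $t\le\ln^2n$ at which its hypotheses hold. We also assume that $G$ is simple.

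*The first rounds.* Let $t_1=\lfloor\frac14\log_{d-1}n\rfloor-1$. Then $\lambda^{t_1}=\Theta(n^\gamma)$ for a constant $\gamma\in(0,1/4)$. The ball of radius $t_1+1$ around vertex $1$ has $O(n^{1/4})$ vertices, so it induces a tree with probability $1-O(n^{-1/2})$.

If it does, copy the first $t_1$ rounds to the infinite tree and continue there with new, independent calls. Otherwise, run the tree process independently. This defines $W$. Put
$$x_t=W\lambda^t/n,\qquad t'=\max\{t\in\mathbb Z:x_t\le x_*\},\qquad t_2=\max\{t_1,\ t'+\lfloor\eta\ln n\rfloor\},$$
where the constant $\eta>0$ is chosen below. The distributional claims of Lemma 2.3 hold by construction.

By Lemma 2.1, with probability $1-O(n^{-\delta})$ the ball is a tree and
$$n^{-\gamma/10}\le W\le n^{\gamma/10},\qquad |W_{t_1}-W|\le n^{-\gamma/3}.$$
Assume this. Then $t_1\le t'=O(\ln n)$. In a tree $Z_t=(d-2)|I_t|+2$, and so
$$Y_{t_1}=y^\circ+(Z_{t_1}/n)\xi+O(1/n).$$
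Let $\varepsilon_t=\|Y_t-\Phi(x_t)\|/x_t$. The last two displays and Lemma 2.2(a) give $\varepsilon_{t_1}=O(n^{-\gamma/5})$.

*Growth.* Suppose that $t_1\le t<t'$ and $\varepsilon_t\le1$. Then $\|Y_t-y^\circ\|\le3x_t$ and $D_t=O(nx_t)$. Lemma 3.1 and (3.3) give
$$\varepsilon_{t+1}\le(1+Cx_t)\varepsilon_t+\frac{C\ln n}{\sqrt{nx_t}} .$$
The $x_t$ grow geometrically. Thus $\sum_{t\le t'}x_t=O(1)$, and the additive terms sum to $O(n^{-0.45\gamma}\ln n)$. By induction, $\varepsilon_t=O(n^{-\gamma/5})$ for all $t_1\le t\le t'$.

*Saturation.* Let $\Lambda\ge2$ be a Lipschitz constant of $F$ on $\mathcal Y$. Choose $\eta$ so that $(\Lambda/r_1^2)^{\eta\ln n}\le n^{-\gamma/10}$. By (3.2), $H(\Phi(x_{t'+j}))\ge r_1^{2j}$. Induction on $j\le\eta\ln n$, using Lemma 3.1, gives
$$\|Y_{t'+j}-\Phi(x_{t'+j})\|\le C\Lambda^jn^{-\gamma/5}\le Cn^{-\gamma/10}H(\Phi(x_{t'+j})).$$
This bound also keeps $Y_{t'+j}$ in $\mathcal Y$, as the induction requires. Conditions 1 and 2 follow.

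*The remaining graph.* Put $M=nH(Y_t)$ and $M_2=nH_2(Y_t)$. Conditions 1 and 2 and Lemma 2.2(b) give a constant $\delta_1>0$ such that, at $t=t_2$,
$$M\ge\sqrt n,\qquad M_2/M\le n^{-\delta_1}. \tag{3.5}$$

Fix a deterministic $t\le\ln^2n$, condition on $\mathcal F_t$, and suppose that (3.5) holds. Note that $M_2$ counts the ordered pairs of distinct free half-edges at a common vertex.

For $i=\lceil2/\delta_1\rceil$, the expected number of paths in $G[U_t]$ with $i$ inner vertices is at most $2M(2M_2/M)^i=O(1/n)$. The expected number of cycles of length at most $i+2$ is $O(M_2/M)$. If neither occurs, all components are trees of bounded size.

A union bound over $t$ covers the random time $t_2$. Finally, the expected number of triangles in $G$ is $O(1)$, so Markov's inequality completes the proof of condition 3. ∎

### 3.6 Proof of Lemma 2.4

We use the following form of the Chen–Stein method.

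**Theorem 3.2** ([2, Theorem 1]). *Let $(J_K)$ be finitely many indicators with means $\sigma_K$, and let $\mu=\sum_K\sigma_K>0$. Suppose that each $J_K$ is independent of $(J_{K'})_{K'\notin\mathcal B_K}$, where $K\in\mathcal B_K$. Then*
$$\Big|P\Big[\sum_KJ_K=0\Big]-e^{-\mu}\Big|\le\frac1\mu\sum_K\Big(\sum_{K'\in\mathcal B_K}\sigma_K\sigma_{K'}+\sum_{K'\in\mathcal B_K\setminus\{K\}}\mathbb E[J_KJ_{K'}]\Big).$$

Fix $s\ge1$. For a component $K$ of $G[U_{t_2}]$, let $J_K$ indicate that $K$ still contains an uninformed vertex at time $t_2+s$. It is a non-increasing function of the call indicators with an end in $K$. These sets of indicators are disjoint for different components, so (NA) gives $\mathbb E[J_KJ_{K'}]\le\sigma_K\sigma_{K'}$ for $K\ne K'$.

Moreover, $J_K$ depends only on the calls made by $K$ and its neighbours. We may therefore take $|\mathcal B_K|=O(1)$, and Theorem 3.2 yields
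$$P[X_n\le t_2+s]=e^{-\mu}+O\big(\max_K\sigma_K\big). \tag{3.6}$$

Next we bound $\sigma_K$. As long as the uninformed part of $K$ is non-empty, it is a forest, so it has an isolated vertex or two leaves. By (NA), it stays unchanged in the next round with probability at most $\max\{r_0,r_1^2\}=q$. On the event $J_K=1$ it changes in fewer than $B$ rounds. Summing over the possible sets of such rounds gives
$$\sigma_K\le\sum_{i<B,\ i\le s}\binom siq^{s-i}=O(s^Bq^s). \tag{3.7}$$

It remains to compute $\mu$. A single vertex has $\sigma_K=r_0^s$. Call $K$ a *clean edge* if it consists of two vertices without a common neighbour. While both are uninformed, their fates in a round depend on disjoint sets of callers. Hence a clean edge has $\sigma_K=\pi(s)$.

Every other edge of $G[U_{t_2}]$ lies in a triangle of $G$ or has an end of type at least $2$. By conditions 1–3 and Lemma 2.2(b), the number of such edges is at most
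$$3n^{1/4}+nH_2(Y_{t_2})=O(n^{1-\delta}H(y)).$$
This also bounds the number of components that are neither single vertices nor clean edges. The graph $G[U_{t_2}]$ has $nH(Y_{t_2})/2$ edges in total. Using condition 2 and (3.7),
$$\mu=ny_0r_0^s+\tfrac n2H(y)\pi(s)+O\big(n^{1-\delta}H(y)s^Bq^s\big).$$
By (2.1), $\pi(s)\ge\delta q^s$. Together with Lemma 2.2(b) and $x\ge n^\delta$, this gives, for $s=O(\ln n)$,
$$\mu=(1+O(n^{-\delta}))\,n\Psi(\lambda^sx). \tag{3.8}$$

Let $s_0=\lceil\ln n/(4\beta)\rceil$ and $s_1=\lceil2\ln n/\beta\rceil$. For $s_0\le s\le s_1$, the error in (3.6) is $O(n^{-1/5})$. A relative error $O(n^{-\delta})$ in $\mu$ changes $e^{-\mu}$ by $O(n^{-\delta})$. So (3.8) proves the lemma for $t_2+s_0\le t\le t_2+s_1$.

At $s=s_0$ we have $\mu\ge\delta nH(y)q^{s_0}\ge\delta\sqrt n$. At $s=s_1$ we have $\mu\le n^{-1/2}$ by (3.7). The probability $P[X_n\le t]$ is monotone in $t$, and by Lemma 2.2(c), $\Psi(x'')\le C\Psi(x')$ whenever $x'\le x''$. Hence both quantities in the lemma are $O(n^{-\delta})$ for smaller $t$, and both are $1-O(n^{-\delta})$ for larger $t$. ∎

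### 3.7 Other Proofs

*Proof of Lemma 2.5.* Lemma 2.2(c) gives, for $w\ge0$,
$$n\Psi(\lambda^{\ell_n+w})\le C(1+w)q^w,\qquad n\Psi(\lambda^{\ell_n-w})\ge\delta\min\{q^{-w},n^{1/3}\}.$$
For $t=m_n\pm s$ we have $W\lambda^t/n=\lambda^u$ with $u=\ell_n\pm s+\log_\lambda W+O(1)$. By Lemma 2.1, $|\log_\lambda W|\le s/2$ except with probability $Ce^{-\delta s}$. Theorem 1.1(a) therefore implies that whp, for all $s\ge0$,
$$P_G[|X_n-m_n|>s]\le Ce^{-\delta s}+Cn^{-\delta}.$$
This suffices for $s=O(\ln n)$.

For larger $s$ only the upper tail matters. Whp $G$ has diameter $O(\ln n)$ [4]. Along a fixed shortest path, the rumour advances with probability at least $p/d$ in each round. A Chernoff bound and a union bound over the vertices give $P_G[X_n>t]\le e^{-\delta t}$ for $t\ge C\ln n$. ∎

*Proof of (1.5).* For $z\in(0,1]$ define $y(z)\in\mathcal Y$ by
$$y_k(z)=\binom dk z^{(d-1)k}(z-z^{d-1})^{d-k}.$$
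For push, the binomial theorem gives $\theta(y(z))=(g(z)/z)^{d-1}$ and $F(y(z))=y(g(z))$. Also,
$$y(1-\varepsilon)=y^\circ+d(d-2)\varepsilon\xi+O(\varepsilon^2).$$
As in (3.4), moving the starting point in (1.3) by $O(\lambda^{-2j})$ does not change the limit. Hence
$$\Phi(\lambda^{b-v})=y(z_b),\qquad z_b=\lim_{a\to\infty}g^{(a+b)}\Big(1-\frac{\lambda^{-a-v}}{d(d-2)}\Big).$$
Then $\Psi(\lambda^{b-v})=(z_b-z_b^{d-1})^d+\frac d2z_b^{2d-2}$. This tends to $0$ as $b\to\infty$, so $z_b\to0$ and the expression equals $(1+o(1))z_b^d$. Since $\kappa=0$ for push, (1.4) becomes (1.5). ∎

## References

[1] H. Amini, M. Draief and M. Lelarge. Flooding in weighted sparse random graphs. *SIAM J. Discrete Math.* 27, 2013.

[2] R. Arratia, L. Goldstein and L. Gordon. Two moments suffice for Poisson approximations: the Chen–Stein method. *Ann. Probab.* 17, 1989.

[3] J. Becker and K. Panagiotou. Limit laws for consensus protocols on the complete graph. arXiv:2605.19131, 2026.

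[4] B. Bollobás and W. Fernandez de la Vega. The diameter of random regular graphs. *Combinatorica* 2, 1982.

[5] R. Daknama, K. Panagiotou and S. Reisser. Asymptotics for push on the complete graph. arXiv:2003.10762, 2020.

[6] R. Daknama, K. Panagiotou and S. Reisser. Robustness of randomized rumour spreading. arXiv:1902.07618, 2019.

[7] J. Ding, J. H. Kim, E. Lubetzky and Y. Peres. Diameters in supercritical random graphs via first passage percolation. *Combin. Probab. Comput.* 19, 2010.

[8] B. Doerr and A. Kostrygin. Randomized rumor spreading revisited. *ICALP*, 2017. Long version: arXiv:2303.11150.

[9] D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. *Random Structures Algorithms* 13, 1998.

[10] U. Feige, D. Peleg, P. Raghavan and E. Upfal. Randomized broadcast in networks. *Random Structures Algorithms* 1, 1990.

[11] N. Fountoulakis and K. Panagiotou. Rumor spreading on random regular graphs and expanders. *Random Structures Algorithms* 43, 2013.

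[12] A. Frieze and G. Grimmett. The shortest-path problem for graphs with random arc-lengths. *Discrete Appl. Math.* 10, 1985.

[13] K. Panagiotou and S. Reisser. Asymptotics for pull on the complete graph. *Stochastic Process. Appl.* 159, 2023.

[14] B. Pittel. On spreading a rumor. *SIAM J. Appl. Math.* 47, 1987.

[15] O. Riordan and N. Wormald. The diameter of sparse random graphs. *Combin. Probab. Comput.* 19, 2010.

[16] N. Wormald. Models of random regular graphs. In *Surveys in Combinatorics*, Cambridge University Press, 1999.

## A Existence of Subsequences

Let $p=1$ and $x,y\in(0,1)$. The table in Section 1 shows that $\lambda$ and $1/q$ are rational. Any prime factor of $d-1$ has a positive exponent in $\lambda$ and a non-positive exponent in $1/q$. So no positive integer power of $\lambda$ equals a positive integer power of $1/q$, and $\alpha=\ln\lambda/\beta$ is irrational.

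Let $n_i$ be the least even integer that is at least $\lambda^{i+x}$. Then $\{\log_\lambda n_i\}\to x$ and $\ell_{n_i}=\alpha(i+x)+o(1)$. By Kronecker's theorem, the multiples of $\alpha$ are dense modulo $1$. Hence $\{\ell_{n_i}\}\to y$ along a subsequence.
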